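\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Zc}{Z_{\rm cl}}
\begin{document}

\title{Spin $F$ condensates at thermal equilibrium: a controlled coherent state theory at fixed magnetization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the equilibrium distribution of the Zeeman populations of a single-mode Bose-Einstein condensate of arbitrary spin $F$, with the conservation of magnetization treated exactly. In each magnetization sector, the weight of a Fock state is approximated by the classical Boltzmann factor, evaluated at the populations $N_m+1/2$ and averaged over the phases. We prove that the total error on the distribution is at most $C(J/k_BT)^2$ for $J\ll k_BT\le NJ$, where $J$ is the spin-dependent energy per atom and $C$ depends only on $F$. The bound is uniform in the atom number $N$, the magnetization and the couplings. It therefore holds at phase transitions, in fragmented condensates, and for any prior distribution of the magnetization. The exponent $2$ is optimal, and is one order better than that of the $SU(3)$ coherent state theory of spin 1 atoms. For a fragmented spin 1 condensate, we find that the first two moments of the magnetization do not determine even the mean populations.
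\end{abstract}
\maketitle

\section{Introduction}

A large number of bosons sharing a few modes behaves in many respects like a classical field. Coherent states (CS) turn this observation into a method of calculation, in which the Gibbs state becomes a Boltzmann distribution on phase space \cite{perelomov,yaffe}. Spinor condensates in tight traps are a natural testing ground \cite{review}. In the single-mode approximation (SMA) only the $2F+1$ Zeeman states remain \cite{law}, and their populations can be measured shot by shot. Collisions conserve the magnetization $M$. Equilibrium is thus reached separately for each value of $M$, with prior probabilities $p_M$ fixed by the preparation.

Corre \emph{et al.} \cite{corre} built such a theory for $F=1$ from $SU(3)$ CS, extending an earlier study of fragmentation \cite{desarlo}. It has been used to analyze experiments \cite{zibold}, and an ensemble at fixed $M$ has since been tested directly \cite{evrard}. The theory treats the CS as orthogonal, without an error bound, and retains only two moments of $p_M$. Higher spins were left open. The rigorous results that we know of address other situations. The Berezin-Lieb inequalities \cite{berezin,lieb,simon} bound the unconstrained partition function. For large spins $S$, the CS matrix elements of the Gibbs operator are controlled when the scaled inverse temperature is small compared to $\sqrt S$ \cite{bcs}. For grand-canonical lattice bosons, an expansion to all orders is known at fixed scaled temperature \cite{afp}. Semiclassical calculus in a sector of fixed charge has been developed for fixed symbols and regular values of the charge \cite{charles,mazhang}. Experiments, however, have a large scaled inverse temperature $N\beta J$, where $\beta=1/k_BT$ and $J$ is the spin-dependent energy per atom. They also often work near $M=0$, which is a singular value.

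In this article, we obtain the joint distribution of all Zeeman populations for any spin, any two-body interaction conserving $M$, and any prior. We prove that its error is of order $(\beta J)^2$, uniformly in the atom number and in $M$, and with no assumption on the minima of the energy. Few-body observables obey the same bound. The half quantum added to each mode, and the absence of a first-order correction with symmetric ordering, are familiar from the Wigner-Kirkwood expansion and from truncated Wigner methods \cite{wigner,kirkwood,polkovnikov}. The new result is the uniform bound at fixed magnetization, which we obtain by letting the Lagrange multipliers vary over phase space. We then show that the order $(\beta J)^2$ is optimal, that the formula of Ref.~\cite{corre} has an error of order $\beta J$, and that the reduction of the prior to two moments can fail.

\section{$SU(2F+1)$ coherent states at fixed magnetization}

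Let $F\ge1$ be an integer and $d=2F+1$. Each Zeeman state $m=-F,\dots,F$ has an annihilation operator $\hat a_m$ and a classical amplitude $z_m$. We regard $z$ as a vector of $\mathbb R^{2d}$ with the Euclidean product, and write $\nabla^kf$ for the tensor of $k$th derivatives. We set $\partial_m=\partial/\partial z_m$ and $\Delta=\sum_m\partial_m\bar\partial_m$, a quarter of the Laplacian. For a real polynomial $A(z)$, $\hat A$ is the symmetrically ordered operator. The letter $C$ stands for constants that depend only on $F$ and on the (bounded) orders of the derivatives and polynomials involved.

Let $\hat P_M$ project on the sector with $N$ atoms and $\hat S_z=M$, where $|M|\le FN$. Its Fock states are labelled by $n=(N_m)\in\Lambda$. To each of them we attach the torus $z_m=w_me^{i\phi_m}$, with
\begin{equation}
w_m=\sqrt{N_m+1/2},
\end{equation}
and we write $[f]_n$ for the average of $f$ over the phases $\phi_m$ on this torus.

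If $|z\rangle$ is a Glauber state, $\hat P_M|z\rangle$ is proportional to the projection of the $SU(d)$ CS $|\bm\zeta^N\rangle$, in which all atoms occupy the spinor $\bm\zeta=z/|z|$. We define
\begin{equation}
\T(f)=\int\frac{d^{2d}z}{\pi^d}\,f(z)\,\hat P_M|z\rangle\langle z|\hat P_M,
\qquad d\nu=\langle z|\hat P_M|z\rangle\frac{d^{2d}z}{\pi^d}.
\end{equation}
Since $\T(1)=\hat P_M$, the Berezin-Lieb inequality \cite{berezin,lieb} gives $\Tr\varphi(\T(f))\le\int\varphi(f)\,d\nu$ for real $f$ and convex $\varphi$, the trace being taken in the sector. In particular, the Schatten norms $\|B\|_p=(\Tr|B|^p)^{1/p}$ obey
\begin{equation}\label{eq:BL}
\|\T(f)\|_p\le\Big(\int|f|^p\,d\nu\Big)^{1/p},\qquad p\ge1 .
\end{equation}

The diagonal elements are averages, $\langle n|\T(f)|n\rangle=\E_nf(z)$, so that $\int f\,d\nu=\sum_n\E_nf$. Under $\E_n$ we have $z_m=(w_m+\delta_m)e^{i\phi_m}$, all variables are independent, and the phases are uniform. The radius $r=w_m+\delta_m$ has a density proportional to $r^{2w_m^2}e^{-r^2}$. This is $e^{-\delta_m^2}$ times a function that decreases with $|\delta_m|$ on each side of $0$, and hence
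\begin{equation}\label{eq:gauss}
\E_n\,e^{\delta_m^2/2}\le\sqrt2 .
\end{equation}
Integration by parts gives $2\E_n\{(r^2-w_m^2)f\}=\E_n(rf)'$. Taking $f=1,\delta_m,\delta_m^2$ and dropping the index, we get
\[
2w\E\delta+\E\delta^2=\tfrac12,\qquad
2w\E\delta^2+\E\delta^3=\tfrac w2+\E\delta,\qquad
2w\E\delta^3+\E\delta^4=w\E\delta+\tfrac32\E\delta^2 .
\]
All moments are bounded by Eq.~(\ref{eq:gauss}), so these relations imply
\begin{equation}\label{eq:moments}
\E\delta^2=\frac14+\kappa,\qquad \E\delta=\frac1{8w}-\frac{\kappa}{2w},\qquad
|\kappa|\le\frac C{w^2},\qquad |\E\delta^3|\le\frac Cw .
\end{equation}

\subsection{Classical limit}

Two rules will replace the approximate orthogonality of CS. They apply to a smooth real function $h$ with polynomially bounded derivatives, through the corrected symbol
\[
h^\flat=h-\tfrac12\Delta h .
\]

The first rule concerns products. Acting from the left on the integral over $|z\rangle\langle z|$, $\hat a_m$ multiplies the symbol by $z_m$, and $\hat a_m^\dagger$ applies $\bar z_m-\partial_m$ to it. The antinormal symbol of $\hat A$ is the polynomial $e^{-\Delta/2}A$. If $\hat A$ conserves $N$ and $M$, we thus have the finite sum over multi-indices
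\[
\hat A\,\T(f)=\T\Big(\sum_\alpha\frac{(-1)^{|\alpha|}}{\alpha!}\,\big(\bar\partial^\alpha e^{-\Delta/2}A\big)\,\partial^\alpha f\Big).
\]
The symmetric product $\hat A\circ\hat B=(\hat A\hat B+\hat B\hat A)/2$ is obtained by taking the real part of this symbol. For $f=h^\flat$, the terms with at most two derivatives in total are $Ah-\frac12(A\Delta h+h\Delta A)-\frac14\nabla A\cdot\nabla h$, which equals $(Ah)^\flat$. Therefore
\begin{equation}\label{eq:product}
\hat A\circ\T(h^\flat)=\T\big((Ah)^\flat+B_A(h)\big),\qquad
B_A(h)=\tfrac18\nabla A\cdot\nabla\Delta h+\sum_{j\ge2,\ j+k\ge4}\nabla^jA*\nabla^kh .
\end{equation}
The last sum is finite, and $*$ denotes contractions with constant coefficients.

The second rule concerns diagonal elements. With $z^t_m=(w_m+t\delta_m)e^{i\phi_m}$, it reads
\begin{equation}\label{eq:diag}
\big|\langle n|\T(h^\flat)|n\rangle-[h]_n\big|\le C\,\E_n\Big\{(1+|\delta|^4)\sup_{0\le t\le1}|\nabla^4h(z^t)|\Big\}.
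\end{equation}
It holds for all $n$, including those with empty modes. To prove it, we expand $h$ to third order and $\Delta h$ to first order in $\delta$. The remainders obey Eq.~(\ref{eq:diag}). The other terms involve the radial derivatives $D_m=e^{i\phi_m}\partial_m+e^{-i\phi_m}\bar\partial_m$. For an integer $k\ne0$, integration by parts in $\phi_m$ gives
\begin{equation}\label{eq:harm}
[e^{ik\phi_m}f]_n=\frac{w_m}{k}\big[e^{i(k-1)\phi_m}\bar\partial_mf-e^{i(k+1)\phi_m}\partial_mf\big]_n .
\end{equation}
A nonzero harmonic can thus be traded for one more derivative and a factor $w_m$. For $|k|=2$ this can be done twice.

Using $4[\partial_m\bar\partial_mh]_n=[D_m^2h]_n+[D_mh]_n/w_m$ and Eq.~(\ref{eq:moments}), we find
\[
\E\delta_m[D_mh]_n+\tfrac12\E\delta_m^2[D_m^2h]_n-\tfrac12[\partial_m\bar\partial_mh]_n
=\kappa_m\big[e^{2i\phi_m}\partial_m^2h+{\rm c.c.}\big]_n .
\]
By Eq.~(\ref{eq:harm}) this is at most $C[|\nabla^4h|]_n$. There remain the terms in $\delta_m\delta_{m'}$ with $m\ne m'$, the cubic terms, and the terms $\delta_mD_m\Delta h$. The first kind has two derivatives and two modes appearing with an odd power. The others have three derivatives and at least one such mode. Each of these modes brings a moment of order $1/w_m$ and only odd harmonics of $\phi_m$. Equation~(\ref{eq:harm}) therefore bounds these terms by $C[|\nabla^4h|]_n$ as well, which proves Eq.~(\ref{eq:diag}).

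\section{Application to the statistical mechanics of a spin $F$ condensate with conserved magnetization}

In the SMA, the Hamiltonian $\hat H$ is the symmetrically ordered form of a real energy
\begin{equation}\label{eq:E}
E(z)=\sum_mq_m|z_m|^2+\frac1{2N}\sum_{i+j=k+l}U_{ijkl}\,\bar z_i\bar z_jz_kz_l,
\qquad |q_m|,\,|U_{ijkl}|\le J .
\end{equation}
Every two-body Hamiltonian conserving $\hat S_z$ has this form up to a constant, since reordering only shifts the $q_m$ by $O(J/N)$. This includes contact interactions and the $\hat S_z$-conserving part of dipolar interactions. The linear Zeeman energy and the spin-independent interaction are constant in a sector, so they need not be counted in $J$. We define
\begin{equation}
Z=\Tr\hat P_Me^{-\beta\hat H},\qquad W(n)=[e^{-\beta E}]_n,\qquad \Zc=\sum_{n\in\Lambda}W(n),\qquad \ve=\beta J .
\end{equation}

Our main result is the following. \emph{There are constants $C$ and $\ve_0>0$, depending only on $F$, such that for $1/N\le\ve\le\ve_0$ and for every $M$,}
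\begin{equation}\label{eq:main}
\sum_{n\in\Lambda}\big|\langle n|e^{-\beta\hat H}|n\rangle-W(n)\big|\le C\ve^2\Zc .
\end{equation}
\emph{Moreover, if $O$ is a fixed real polynomial in $z/\sqrt N$ and $\bar z/\sqrt N$ such that $\hat O$ conserves $N$ and $M$, then}
\begin{equation}\label{eq:obs}
\Big|\frac1Z\Tr\hat P_M\hat Oe^{-\beta\hat H}-\frac1{\Zc}\sum_{n\in\Lambda}[Oe^{-\beta E}]_n\Big|\le C_O\,\ve^2 ,
\end{equation}
\emph{where $C_O$ depends only on $F$ and on that polynomial.}

Since $J$ is only an upper bound, temperatures above $NJ$ are covered by replacing $J$ with $k_BT/N$, which gives an error $C/N^2$. Equation~(\ref{eq:main}) implies $Z=\Zc\{1+O(\ve^2)\}$. It also solves the generalized ensemble $\hat\rho=\sum_Mp_M\hat P_Me^{-\beta\hat H}/Z(M)$, which preserves the whole prior and was set aside in Ref.~\cite{corre} because of its complexity. Indeed, the bound is uniform in $M$, so for every prior
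\begin{equation}\label{eq:GGE}
\sum_M\sum_{n\in\Lambda(M)}\Big|\langle n|\hat\rho|n\rangle-p_M\frac{W(n)}{\Zc(M)}\Big|\le C\ve^2 .
\end{equation}
We prove Eqs.~(\ref{eq:main}) and (\ref{eq:obs}) in the next three subsections.

\subsection{Local Lagrange multipliers}

Let $N'=N+d/2$ and $\overline m=M/N'$, and consider the constraints
\[
Q_1=|z|^2-N',\qquad Q_2=\sum_m(m-\overline m)|z_m|^2 .
\]
The operators $\hat Q_1,\hat Q_2$ vanish on the sector, and all the tori lie on the surface $\mathcal C=\{Q_1=Q_2=0\}$. The measure $\nu$ spreads off this surface by a distance of order one. Over that distance $\beta E$ changes by $\ve\sqrt N$, which need not be small. We remove this variation by subtracting multiples of the constraints from $E$. The natural length in $z$ space is the thermal length $\ell=\ve^{-1/2}$, which satisfies $1\le\ell\le\sqrt N$.

We introduce
\[
m_z(z)=\sum_m\frac{m|z_m|^2}{|z|^2},\qquad Y_m=\big(m-m_z(z)\big)z_m,\qquad v=|Y|^2,\qquad u=\tfrac12Y\cdot\nabla E .
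\]
Note that $Y\cdot z=0$ and $\nabla m_z=2Y/|z|^2$. Let $\chi$ be a fixed smooth function of $|z|^2/N'$, equal to $1$ on $[\frac12,2]$ (the inner shell) and supported in $[\frac13,3]$ (the shell). We set
\begin{gather}
\lambda_1=\chi\,\frac{z\cdot\nabla E}{2N'},\qquad
\lambda_2=\chi\,\frac{uv}{v^2+Q_2^2+\ell^4},\\
K=\chi E-\sum_{a=1,2}\lambda_aQ_a,\qquad X=\chi\nabla E-\sum_{a=1,2}\lambda_a\nabla Q_a .
\end{gather}
On $\mathcal C$ we have $K=E$ and $\nabla K=X$.

The delicate points are the coordinate axes, where all atoms occupy one Zeeman state and $v$ vanishes. If $\varrho$ is the distance to the nearest axis, then
\[
v=|z|^{-2}\sum_{m<m'}(m-m')^2|z_m|^2|z_{m'}|^2\ge\varrho^2/d .
\]
The field $\nabla_\perp E=\nabla E-(z\cdot\nabla E)z/|z|^2$ also vanishes on the axes. Indeed, $E$ is invariant under $z_m\to e^{i(\alpha+m\alpha')}z_m$. The subgroup that fixes one axis rotates all the other components, so their gradients vanish on that axis, and invariance under the global phase makes the remaining gradient radial.

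For $|z|$ of order $\sqrt N$, the $k$th derivatives of $Y$ and of $\nabla_\perp E/J$ are at most $CN^{(1-k)/2}$. Both fields are thus at most $C\varrho\le C\sqrt v$. Since $u=Y\cdot\nabla_\perp E/2$, we obtain on the shell
\begin{equation}\label{eq:uv}
|u|\le CJv,\qquad \frac{|\nabla u|}J+|\nabla v|\le C\sqrt v,\qquad
\frac{|\nabla^ku|}J+|\nabla^kv|\le CN^{1-k/2}\quad(k\ge2).
\end{equation}

Let $R_1=\sqrt N$ and $R_2=(v^2+Q_2^2+\ell^4)^{1/4}$, so that $\ell\le R_a\le C\sqrt N$ on the shell. By Eq.~(\ref{eq:uv}) and the identity $\nabla Q_2=2Y+2Q_2z/|z|^2$, the $k$th derivatives of $u/J$, $v$ and $Q_2$ are at most $CR_2^{2-k}$. The fraction in $\lambda_2/J$ is homogeneous of degree zero in $(u/J,v,Q_2,\ell^2)$. Its $j$th derivatives with respect to these variables are at most $CR_2^{-2j}$. The chain rule then gives, on the shell and for $k\ge0$,
\begin{equation}\label{eq:lambda}
|\nabla^kQ_a|\le CR_a^{2-k},\qquad |\nabla^k\lambda_a|\le CJR_a^{-k},
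\end{equation}
the case $a=1$ being immediate. By the Leibniz rule we have, everywhere,
\begin{equation}\label{eq:Kbounds}
|K|\le CJN,\qquad |\nabla K|+|X|\le CJ\sqrt N,\qquad |\nabla X|\le CJ,\qquad
|\nabla^kK|\le CJ\ell^{2-k}\quad(k\ge2).
\end{equation}

\subsection{Thermal fluctuations of the force}

We measure the remaining force in thermal units, and define for $0<c\le1$
\[
\gamma=\frac{|\nabla K|+|X|}{J\ell},\qquad G_c=e^{-\beta K+c\gamma^2}.
\]
If $|z'-z|\le t$, Eq.~(\ref{eq:Kbounds}) gives $\gamma(z')\le\gamma(z)+Ct/\ell$ and $\beta|K(z')-K(z)|\le\gamma(z)t/\ell+Ct^2/\ell^2$. Hence
\begin{equation}\label{eq:shift}
G_c(z')\le G_{3c}(z)\,e^{C_c\ve t^2},
\end{equation}
where $C_c$ depends only on $F$ and $c$. We now show that $\gamma$ has Gaussian tails, in the following sense: if $c$ and then $\ve_0$ are chosen small enough, depending only on $F$,
\begin{equation}\label{eq:envelope}
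\sum_{n\in\Lambda}\E_n\Big\{e^{|\delta|^2/4}\sup_{0\le t\le1}G_c(z^t)\Big\}\le C\Zc .
\end{equation}

We start on the surface $\mathcal C$. The actions $x_m=|z_m|^2$ range over the polytope $\Pi=\{x\ge0,\ \sum x_m=N',\ \sum mx_m=M\}$. Let $d\sigma$ be the product of the $(d-2)$-dimensional volume on $\Pi$ and the uniform distribution of the phases, and let $Z_{\mathcal C}=\int e^{-\beta E}d\sigma$. The field
\[
X_0=\nabla_\perp E-\frac{2u}{v}\,Y
\]
is the projection of $\nabla E$ orthogonal to $z$ and $Y$. It is therefore tangent to the level sets of $|z|$ and $m_z$, and $X_0\cdot\nabla E=|X_0|^2$. By Eq.~(\ref{eq:uv}), it extends by zero on the axes to a Lipschitz field on the shell, with $|\nabla X_0|\le CJ$.

Let $\psi\ge0$ be a smooth function of $|z|^2$ and $m_z$ supported in the shell. Tangency gives $\int\psi\,{\rm div}\big(|X_0|^{2p}e^{-\beta E}X_0\big)\,d^{2d}z=0$ for each integer $p\ge0$, and so
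\[
\beta\int\psi\,|X_0|^{2p+2}e^{-\beta E}\,d^{2d}z\le CJ(p+1)\int\psi\,|X_0|^{2p}e^{-\beta E}\,d^{2d}z .
\]
We let $\psi$ concentrate on $\mathcal C$. This is legitimate for every $M$, because the integrands are continuous and the polytope varies continuously with the levels when $|\overline m|<F$. By induction, the $p$th moment of $\beta|X_0|^2/J$ in the distribution $e^{-\beta E}d\sigma/Z_{\mathcal C}$ is at most $C^pp!$. On $\mathcal C$ we also have
\[
|X-X_0|=\frac{2|u|}{v}\,\frac{\ell^4\sqrt v}{v^2+\ell^4}\le CJ\ell ,
\]
so that $\gamma^2\le C(1+\beta|X_0|^2/J)$. Summing the exponential series, we can fix $c$ such that
\begin{equation}\label{eq:cont}
\int G_{9c}\,d\sigma\le CZ_{\mathcal C}.
\end{equation}

It remains to compare $\Pi$ with the lattice. The balls of radius $1/4$ around the points $(N_m+\frac12)$, taken in the plane of $\Pi$, are disjoint and contained in $\Pi$. Since $|\sqrt x-\sqrt{x'}|\le\sqrt{|x-x'|}$, Eqs.~(\ref{eq:shift}) and (\ref{eq:cont}) give $\sum_n[G_{3c}]_n\le CZ_{\mathcal C}$.

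Conversely, every $x\in\Pi$ is within a distance $C$ of some $n\in\Lambda$. To see this, round $xN/N'$ down and add the missing atoms, at most $d$, in any state. The magnetization then differs from $M$ by at most $C$. It can be corrected by that many single-atom steps $m\to m\pm1$, because $|M|\le FN$. Each $n$ is assigned a bounded volume of $\Pi$ in this way, and the move changes $\beta E$ by at most $C(1+\gamma)$ at fixed phases. Jensen's inequality and Eq.~(\ref{eq:cont}) yield
\[
C\Zc\ge\int e^{-\beta E-C\gamma}\,d\sigma\ge Z_{\mathcal C}/C .
\]
Thus $\sum_n[G_{3c}]_n\le C\Zc$. Equation~(\ref{eq:envelope}) now follows from Eqs.~(\ref{eq:shift}) and (\ref{eq:gauss}), provided $C_c\ve_0\le1/4$.

\subsection{Evolution in imaginary time}

Let $g_s=e^{-sK}$ and $\theta=s/\beta$, for $0<s\le\beta$. We show that $\T(g_s^\flat)$, which equals $\hat P_M$ at $s=0$, nearly solves the Bloch equation. We apply Eq.~(\ref{eq:product}) to $\hat H$ and subtract the identities $\hat Q_a\circ\T\big((\lambda_ag_s)^\flat\big)=0$. This gives
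\begin{equation}\label{eq:bloch}
\partial_s\T(g_s^\flat)+\hat H\circ\T(g_s^\flat)=\T(r_s),\qquad
r_s=\big((1-\chi)Eg_s\big)^\flat+B_E(g_s)-\sum_aB_{Q_a}(\lambda_ag_s).
\end{equation}
From Eq.~(\ref{eq:Kbounds}) and $\beta J=\ell^{-2}$, we have for $k\ge1$
\begin{equation}\label{eq:dg}
|\nabla^kg_s|\le C\ell^{-k}\,\theta(1+\gamma)(1+\theta\gamma)^{k-1}g_s\le C\ell^{-k}(1+\theta\gamma)^kg_s .
\end{equation}

On the inner shell the first term of $r_s$ vanishes, and the rest consists of three kinds of terms:
\[
\tfrac18X\cdot\nabla\Delta g_s,\qquad
\nabla^jE*\nabla^kg_s\ \ (j\ge2,\ j+k\ge4),\qquad
\nabla^iQ_a*\nabla^j\lambda_a*\nabla^kg_s\ \ (i+j\ge2,\ i+j+k\ge4).
\]
The large force $\nabla E$ appears only through $X$. The first term is at most $CJ\ell^{-2}\theta\gamma(1+\gamma)(1+\theta\gamma)^2g_s$. The others are at most $CJ\ell^{-2}(1+\theta\gamma)^kg_s$, by Eq.~(\ref{eq:lambda}) and because $|\nabla^jE|\le CJ\ell^{2-j}$ for $j\ge2$. Each of these prefactors is bounded by a polynomial in $\sqrt\theta\,\gamma$, so the restriction $r_s^{\rm in}$ of $r_s$ to the inner shell obeys
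\[
|r_s^{\rm in}|\le CJ\ve\,e^{c\theta\gamma^2}g_s=CJ\ve\,G_c^{\,\theta}.
\]
Equations~(\ref{eq:BL}) and (\ref{eq:envelope}), with $p=1/\theta$, then give
\begin{equation}\label{eq:rin}
\|\T(r_s^{\rm in})\|_{1/\theta}\le CJ\ve\,\Zc^{\,\theta}.
\end{equation}

Integrating Eq.~(\ref{eq:bloch}) leads to the Duhamel formula
\[
\T(g_\beta^\flat)-\hat P_Me^{-\beta\hat H}=\int_0^\beta ds\;e^{-(\beta-s)\hat H/2}\,\T(r_s)\,e^{-(\beta-s)\hat H/2}.
\]
In the sector, each exponential has the norm $Z^{(1-\theta)/2}$ for the exponent $p=2/(1-\theta)$. By H\"older's inequality for Schatten norms and Eq.~(\ref{eq:rin}), the inner shell contributes at most $C\ve^2\int_0^1Z^{1-\theta}\Zc^{\,\theta}\,d\theta$ to the trace norm.

Outside the inner shell, the crude bound $|r_s|\le CJN^C(1+|z|)^4e^{CN\ve}$ is enough. Under each $\E_n$, $|z|^2$ follows a Gamma law with mean $N+d$. The integral of $(1+|z|)^4d\nu$ over this region is therefore at most $C|\Lambda|e^{-c'N}$, with $c'>0$ depending only on $F$. In addition, $\|\hat H\hat P_M\|\le CNJ$ and $\Zc\ge|\Lambda|e^{-CN\ve}$. Using Eq.~(\ref{eq:BL}) with $p=1$, the outer contribution is at most $C\ve N^Ce^{-(c'-C\ve)N}\Zc$. For small $\ve_0$ this is at most $C\ve\Zc/N\le C\ve^2\Zc$. Altogether,
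\begin{equation}\label{eq:trace}
\big\|\hat P_Me^{-\beta\hat H}-\T(g_\beta^\flat)\big\|_1\le C\ve^2\max(Z,\Zc).
\end{equation}

We now apply Eq.~(\ref{eq:diag}) to $h=g_\beta$, for which $[h]_n=W(n)$. Equation~(\ref{eq:dg}) gives $|\nabla^4g_\beta|\le C\ve^2G_c$, so by Eq.~(\ref{eq:envelope})
\[
\sum_n\big|\langle n|\T(g_\beta^\flat)|n\rangle-W(n)\big|\le C\ve^2\Zc .
\]
Combined with Eq.~(\ref{eq:trace}), this shows that $|Z-\Zc|\le C\ve^2\max(Z,\Zc)$. Hence $Z\le2\Zc$ for small $\ve_0$, and Eq.~(\ref{eq:main}) follows. Equation~(\ref{eq:trace}) shows that the whole density matrix is then known to the same accuracy.

Finally, the norm of $\hat O$ in the sector is bounded independently of $N$. By Eqs.~(\ref{eq:trace}) and (\ref{eq:product}),
\[
\Tr\hat P_M\hat Oe^{-\beta\hat H}=\Tr\T\big((Og_\beta)^\flat\big)+\int B_O(g_\beta)\,d\nu+O(\ve^2\Zc).
\]
If $O$ has degree $D$, then $|\nabla^jO(z^t)|\le C_O\ell^{-j}(1+|\delta|)^D$, since $\ell\le\sqrt N$. Both $B_O(g_\beta)$ and $\nabla^4(Og_\beta)$ are thus at most $C_O\ve^2(1+|\delta|)^DG_c$ at $z^t$. Equations~(\ref{eq:diag}) and (\ref{eq:envelope}) give Eq.~(\ref{eq:obs}), and the proof is complete.

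\section{Spin 1 systems and accuracy in the polar regime}

For $F=1$ the Hamiltonian is $\hat H=U_s\hat{\bm S}^2/2N-q\hat N_0$ \cite{law}. Up to a constant, it is the symmetrically ordered form of $E=U_s|z^\dagger\hat{\bm s}z|^2/2N-q|z_0|^2$, with $\hat{\bm s}$ the spin 1 matrices. In terms of the actions $x_m$ and of $\Theta=\phi_{+1}+\phi_{-1}-2\phi_0$,
\[
|z^\dagger\hat{\bm s}z|^2=M^2+2x_0\big(x_{+1}+x_{-1}+2\sqrt{x_{+1}x_{-1}}\cos\Theta\big).
\]
The phase average is a modified Bessel function. For $N_0=N-|M|,\,N-|M|-2,\dots$, we obtain
\begin{equation}\label{eq:bessel}
P(N_0|M)\propto e^{\eta n_0-\beta'n_0(1-n_0)}\,I_0\Big(\beta'n_0\sqrt{(1-n_0)^2-\overline m^2}\Big),
\end{equation}
where $N'=N+3/2$ and
\begin{equation}\label{eq:variables}
n_0=\frac{N_0+1/2}{N'},\qquad \overline m=\frac M{N'},\qquad \eta=N'\beta q,\qquad \beta'=\frac{N'^2}{N}\beta U_s .
\end{equation}
Equation~(\ref{eq:bessel}) has the form of the $\Theta$-averaged weight of Ref.~\cite{corre}, but it is evaluated on the lattice and in the shifted variables (\ref{eq:variables}). It holds with a total error $O(\ve^2)$ for either sign of $U_s$. In particular it holds across the antiferromagnetic transition at $q_c=U_s(1-\sqrt{1-\overline m^2})$ \cite{zhang}, where a Gaussian expansion fails.

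To test its accuracy we take $U_s,q>0$ and $M=0$, and let $N\to\infty$ at fixed temperature. In the basis $k=N_{+1}=N_{-1}$, the tridiagonal matrix $\hat H+qN+q$ converges entrywise to the Bogoliubov Hamiltonian
\[
\hat H_\infty=(q+U_s)(2\hat k+1)+U_s(\hat L_++\hat L_-),\qquad \hat L_+|k\rangle=(k+1)|k+1\rangle,\quad \hat L_-=\hat L_+^\dagger .
\]
This operator is essentially self-adjoint on finite sequences, because its off-diagonal entries grow only linearly. All the matrices are bounded below by $2q\hat k$, so the Gibbs operators converge in trace norm. With the same shift of the energy, the weights $W$ are dominated by $e^{-2\beta qk}$ and converge as well.

We compare the two theories on the bounded observable $e^{-\tau(2\hat k+1)}$, with $\tau\ge0$. Let $b=\beta U_s$, $y=\beta(q+U_s)+\tau$ and $\Omega=\sqrt{y^2-b^2}$, with values $y_0,\Omega_0$ at $\tau=0$. The $SU(1,1)$ multiplication law gives
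\[
\Phi(\tau)=\Tr e^{-\beta\hat H_\infty}e^{-\tau(2\hat k+1)}=\frac1{2\sinh\xi},\qquad
\cosh\xi=\cosh\Omega_0\cosh\tau+\frac{y_0}{\Omega_0}\sinh\Omega_0\sinh\tau .
\]
For $b\to0$ at fixed $q/U_s$ and $\tau/b$, we find $\sinh^2\xi=\Omega^2+(\Omega^4-b^2\tau^2)/3+O(b^6)$. The classical counterpart follows from the Euler-Maclaurin formula,
\[
\Phi_{\rm cl}(\tau)=\sum_{k\ge0}e^{-y(2k+1)}I_0\big(b(2k+1)\big)=\frac1{2\Omega}-\frac y{12}+O(b^3).
\]
Their ratio is
\begin{equation}\label{eq:sharp}
\frac{\Phi(\tau)}{\Phi_{\rm cl}(\tau)}=1+\frac16\Big(\Omega(y-\Omega)+\frac{b^2\tau^2}{\Omega^2}\Big)+O(b^4).
\end{equation}
The bracket is smaller than $b^2/2$ at $\tau=0$ and tends to $3b^2/2$ for large $\tau/b$. It therefore survives normalization, and the two population distributions differ by at least a constant times $b^2$. The exponent in Eqs.~(\ref{eq:main}) and (\ref{eq:GGE}) cannot be improved. This also shows that the small parameter is $\beta J$ rather than $1/N$: the error does not vanish when $N\to\infty$ at fixed $T$.

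In the same limit, the theory of Ref.~\cite{corre} treats $k=N(1-n_0)/2$ as a continuous variable with weight $e^{-2y_0k}I_0(2bk)$. It predicts $\langle e^{-2\tau k}\rangle=\Omega_0/\Omega$, whereas the exact value is $e^\tau(\Omega_0/\Omega)\{1+O(b^2)\}$. Its error is thus of first order in $b$. For the typical parameters quoted there, $b\approx0.02$.

\section{Spin fragmentation for an arbitrary prior distribution}

We now take $U_s>0$ and consider the fragmented regime. We let $\beta'\to\infty$ and $\beta U_s\to0$, at fixed $\eta$ and fixed $\mu=\overline m\sqrt{\beta'}$. The error in Eq.~(\ref{eq:main}) then tends to zero. Inserting $I_0(t)\sim e^t/\sqrt{2\pi t}$ in Eq.~(\ref{eq:bessel}), we find that the exact distribution of $N_0/N$ converges weakly to
\begin{equation}\label{eq:frag}
P(n_0|\mu)\propto\frac1{\sqrt{n_0(1-n_0)}}\exp\Big(\eta n_0-\frac{\mu^2n_0}{2(1-n_0)}\Big).
\end{equation}
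The lattice sums converge to integrals because $e^{-t}I_0(t)\le C/\sqrt t$. After multiplication by $\sqrt{\beta'}$, the weights are then dominated by $Ce^{|\eta|}/\sqrt{n_0(1-n_0)}$, and both $n_0$ and $1-n_0$ are at least $1/2N'$. Equation~(\ref{eq:frag}) agrees with the quadratic expansion of the free energy in Ref.~\cite{corre}. Integrating its right-hand side against a Gaussian in $\mu$ reproduces the marginal distribution given there.

For $q=0$, we substitute $t=n_0/(1-n_0)$ and set $a=\mu^2/2$. The normalization is
\[
\mathcal N=\int_0^\infty\frac{e^{-at}\,dt}{\sqrt t\,(1+t)}=\pi e^a\,{\rm erfc}\sqrt a .
\]
An integration by parts gives $(\frac12+a)\mathcal N-\sqrt{\pi a}$ for the first moment. The mean population in the sector is therefore
\begin{equation}\label{eq:f}
f(\mu)=\frac{1+\mu^2}2-\frac{|\mu|\,e^{-\mu^2/2}}{\sqrt{2\pi}\,{\rm erfc}(|\mu|/\sqrt2)} .
\end{equation}
It has a cusp at the origin, $f\approx\frac12-|\mu|/\sqrt{2\pi}$, and decays as $1/\mu^2$. This is a thermal counterpart of the sensitivity to $M$ found by Ho and Yip in the ground state \cite{hoyip}.

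Reference~\cite{corre} expected few-body observables to depend little on the prior beyond its first two moments. Equation~(\ref{eq:f}) shows that this fails when $\Delta m_z$ is of order $1/\sqrt{\beta'}$. Take an integer $M_1$, corresponding to $\mu=\mu_1$, and an integer $j\ge2$. In a first prior, $M=\pm M_1$ with equal probabilities. In a second prior, $M=\pm jM_1$ with probability $1/2j^2$ each, and $M=0$ otherwise. The two have exactly the same mean and variance, and both are narrow, since $\Delta m_z\approx\mu_1/\sqrt{\beta'}\to0$. Their mean populations converge respectively to
\begin{equation}
f(\mu_1)\qquad\text{and}\qquad\frac12\Big(1-\frac1{j^2}\Big)+\frac{f(j\mu_1)}{j^2}.
\end{equation}
For large $\mu_1$ and $j$, these values approach $0$ and $1/2$. Any ensemble determined by two moments then misses one of them by nearly $1/4$. The two-moment ensemble describes one particular family of priors, $p_M\propto Z(M)e^{-\alpha_1M-\alpha_2M^2}$. For other preparations, the measured $p_M$ can be inserted directly in Eq.~(\ref{eq:GGE}).

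\section{Conclusion}

We have shown that the thermal state of a single-mode condensate of any spin is described, in every magnetization sector, by a phase-averaged Boltzmann factor with half a quantum added to each mode. The error on the full population distribution and on few-body observables is of order $(J/k_BT)^2$, uniformly in the atom number and the magnetization, and this order is optimal. For spin 2 or spin 3 atoms, the probability of a Fock state thus reduces to an integral over $2F-1$ relative phases, whatever the value of $N$. We have assumed the SMA and equilibrium within each sector, and we have not computed the numerical values of $C$ and $\ve_0$. It would be useful to make these constants explicit, and to extend the local multipliers to mixtures with several conserved charges. Another open direction is the range $k_BT\lesssim J$ in systems with only soft modes, where the relevant excitation energies are much smaller than $J$.

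\end{document}
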